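# Cuspidal cohomology of GL(N) over general number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhagwat and Raghuram conjectured that a weight supports cuspidal cohomology of $\mathrm{GL}_N$ over a number field $F$ if and only if it is strongly pure. We prove this for every $F$ when $N$ is even, and for every $N$ when $F$ contains a CM field. In both cases one explicit level works for all weights, and we obtain a lower bound for the growth of cuspidal cohomology in congruence towers. We also prove the conjecture for every $N$ when $F$ has solvable normal closure over its maximal totally real subfield. Finally, over every number field, we determine the weights of the cohomological cuspidal representations that have a Shalika model.

## 1. Introduction

### 1.1. The problem

Let $F$ be a number field of degree $d=r_1+2r_2$, let $F_0$ be its maximal totally real subfield, and put $\Sigma_F=\mathrm{Hom}(F,\mathbb C)$. A *CM field* is a totally imaginary quadratic extension of a totally real field. Fix $N\ge2$.

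A *weight* is a family $\mu=(\mu^\tau)_{\tau\in\Sigma_F}$ of integer vectors $\mu^\tau_1\ge\dots\ge\mu^\tau_N$. It defines an irreducible algebraic representation $\mathcal M_\mu$ of $\mathrm{GL}_N(F\otimes\mathbb R)$. The weight is *pure* if there is an integer $w$ such that
$$\mu_i^\tau+\mu_{N+1-i}^{\bar\tau}=w\qquad\text{for all }\tau,i.$$
It is *strongly pure* if $(\mu^{\sigma^{-1}\tau})_\tau$ is pure for every $\sigma\in\mathrm{Aut}(\mathbb C)$.

Let $K_\infty$ be the product of the centre of $\mathrm{GL}_N(F\otimes\mathbb R)$ and its standard maximal compact subgroup. For $K\subset \mathrm{GL}_N(\mathbb A_{F,f})$ compact open, put
$$S_K=\mathrm{GL}_N(F)\backslash \mathrm{GL}_N(\mathbb A_F)/K_\infty^0K.$$
Its cuspidal cohomology is
$$H^\bullet_{\rm cusp}(S_K,\mathcal M_\mu^\vee)=\bigoplus_{\Pi\text{ cuspidal}}H^\bullet(\mathfrak g,K_\infty^0;\Pi_\infty\otimes\mathcal M_\mu^\vee)\otimes\Pi_f^K.\tag{1}$$
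Let $\mathrm{Coh}(\mu)$ be the set of $\Pi$ that contribute to (1) for some $K$. Write $K(m)$ for the principal congruence subgroup of level $m$ in $\mathrm{GL}_N(\widehat{\mathcal O}_F)$.

**Conjecture** (Bhagwat–Raghuram [BR, §1.2]). *$\mathrm{Coh}(\mu)\neq\emptyset$ if and only if $\mu$ is strongly pure.*

Necessity follows from Clozel's work [C2], so the problem is existence. The paper [BR] also poses the finer problem of deciding nonvanishing at a given level.

### 1.2. Previous results

* For $\mu=0$, Labesse–Schwermer [LS] treated $N=2,3$ over towers of cyclic or cubic extensions of totally real fields. Borel–Labesse–Schwermer [BLS] treated all $N$ over cyclic towers. Clozel [C1] treated even $N$ over every $F$.
* Rajan [Ra] treated inner forms of $\mathrm{SL}_2$ over certain subfields of solvable extensions of totally real fields.
* Bhagwat–Raghuram [BR] proved existence when $w=0$ and either $F$ is totally real, or $F$ is CM and $\mu$ is trivial on the centre. For $w=0$ they also treated weights pulled back along cyclic towers over totally real fields, and parallel weights for even $N$ over every $F$.
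* The most general statement I know of is the main theorem of Darshan–Raghuram [DR]: the conjecture holds when $F/F_0$ is Galois.

The theorems of [BR] and [DR] give an unspecified level, which may depend on $\mu$. In a different direction, Boxer–Calegari–Gee [BCG] construct classes of level one and weight zero over $\mathbb Q$ for particular $N$.

### 1.3. New results

**Theorem 1.** *The conjecture holds for all weights in each of the following cases:*

1. *$N$ is even and $F$ is any number field;*
2. *$N$ is arbitrary and $F$ contains a CM field;*
3. *$N$ is arbitrary and the normal closure of $F/F_0$ has solvable Galois group.*

In none of these cases need $F/F_0$ be Galois. Case (3) includes every $F$ with $[F:F_0]\le4$. The following instances are not covered by the results of §1.2:

* $\mathrm{GL}_2$ with non-parallel weights, when $F/F_0$ is quintic with group $S_5$;
* $\mathrm{GL}_3$ with $\mu=0$ over $\mathbb Q(i,\alpha)$, where $\alpha^5=\alpha+1$;
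* $\mathrm{GL}_7$ with $\mu=0$ over $\mathbb Q(\sqrt[3]2)$.

In cases (1) and (2) we control the level. Call a prime $q$ *admissible* for $(F,N)$ if

* $q$ is unramified in $F$, $q\equiv1\pmod N$ and $q>N+1$; and
* either $F$ contains a CM field or $(q-1)/N$ is odd.

By Dirichlet's theorem there are infinitely many admissible primes in cases (1) and (2). For even $N$, use the progression $N+1$ modulo $2N$.

**Theorem 2.** *Let $q$ be admissible. For every weight $\mu$,*
$$H^\bullet_{\rm cusp}(S_{K(q)},\mathcal M_\mu^\vee)\ne0\iff\mu\text{ is strongly pure}.$$

For example, for $N=2,4,6$ one may take $q=7,13,19$ respectively, over any number field unramified at $q$. Neither the inequality nor the parity condition can be dropped. Indeed, take $F=\mathbb Q$, $N=2$, $\mu=0$, and recall that $X(3)$ and $X(5)$ have genus zero.

**Theorem 3.** *Let $q$ be admissible, and let $p\ne q$ be a prime that is an $N$-th power modulo $q$. There is $c=c(F,N,p,q)>0$ such that, for all strongly pure $\mu$ and all $t\ge1$,*
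$$\frac{\dim H^\bullet_{\rm cusp}(S_{K(qp^t)},\mathcal M_\mu^\vee)}{\#\pi_0(S_{K(qp^t)})}\ \ge\ c\,p^{t(dN^2/2-r_2)}\ \ge\ c\,\bigl|\mathrm{SL}_N(\mathcal O_F/p^t)\bigr|^{1/2}.$$

The motivating question of [BR] was the existence of cohomological representations with a Shalika model. It was answered there for totally real $F$ and $w=0$.

A cuspidal representation $\Pi$ of $\mathrm{GL}_{2n}(\mathbb A_F)$ is *of symplectic type* if $L^S(s,\Pi,\wedge^2\otimes\eta^{-1})$ has a pole at $s=1$ for some Hecke character $\eta$ with $\eta^n=\omega_\Pi$. This is equivalent to having a Shalika model with respect to $\eta$, and it implies $\Pi\cong\Pi^\vee\otimes\eta$; see [JS] and [GR, §5].

**Theorem 4.** *Let $F$ be any number field and let $N$ be even. Then $\mathrm{Coh}(\mu)$ contains a representation of symplectic type if and only if $\mu$ is strongly pure and, for each $\tau$, the sum $\mu^\tau_i+\mu^\tau_{N+1-i}$ is independent of $i$.*

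If $F$ contains no CM field, the last condition follows from strong purity, by Lemma 5.

### 1.4. Scope and sources

The conjecture is not proved here when $N$ is odd, $F$ contains no CM field, and $F/F_0$ has non-solvable normal closure. The Galois extensions in this range fall under the theorem of [DR], which I neither use nor reprove. Section 8 shows that induction of Hecke characters cannot reach this range.

The use of automorphic induction for this problem is due to Clozel [C1]; see also [RW] and [BR]. To reach all weights we induce relative to the largest CM or totally real subfield of $F$. To fix the level we use a tamely ramified cyclotomic extension. Similar constructions of characters are standard in automorphy lifting [BLGGT, Appendix A], and counting induced forms is familiar for $\mathrm{GL}_2$ [FGT].

For case (3) we follow Rajan's strategy [Ra] of passing to the normal closure and descending. In general, solvable descent holds only up to a twist [CR]. We remove the twist using self-duality in odd rank; a related normalisation appears in [PT]. Only case (3) uses the endoscopic classification.

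## 2. Quoted results

Write $\mathrm{rec}$ for the local Langlands correspondence and $\mathrm{Nm}$ for norms. Identify Hecke characters with characters of global Weil groups.

Let $\tau\in\Sigma_F$ induce the place $v$, and extend $\tau$ to an isomorphism $\overline{F_v}\cong\mathbb C$. Write $\Pi[\tau]$ for the restriction of $\mathrm{rec}(\Pi_v)$ to $\mathbb C^\times\subset W_{F_v}$. Define $R[\tau]$ in the same way for a representation $R$ of $W_F$. For a Hecke character $\chi$ of a finite extension $L/F$, Mackey's formula gives
$$(\mathrm{Ind}_{W_L}^{W_F}\chi)[\tau]=\bigoplus_{s\in\Sigma_L,\ s|_F=\tau}\chi[s].\tag{2}$$

For a weight $\mu$ put $a_i^\tau=\mu_i^\tau+\frac{N+1}2-i$. These numbers are strictly decreasing in $i$.

**(Q1) Cohomological representations** ([C2, Théorème 3.13, Lemmes 3.14 and 4.9]; see also [Rag, §2]). A cuspidal $\Pi$ lies in $\mathrm{Coh}(\mu)$ if and only if $\mu$ is pure, say with purity weight $w$, and
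$$\Pi[\tau]\cong\bigoplus_{i=1}^N z^{a_i^\tau}\bar z^{\,w-a_i^\tau}\qquad\text{for all }\tau\in\Sigma_F.\tag{3}$$
In that case $\mu$ is strongly pure.

**(Q2) Automorphic induction** ([AC, Ch. 3, §6], [He], [HT, Lemma VII.2.6]). Let $L/F$ be cyclic of degree $N$, and let $\chi$ be a Hecke character of $L$ with $N$ distinct Galois conjugates. There is a cuspidal representation $\mathrm{AI}(\chi)$ of $\mathrm{GL}_N(\mathbb A_F)$ whose parameter at every place is the restriction of $\mathrm{Ind}_{W_L}^{W_F}\chi$. It determines $\chi$ up to $\mathrm{Gal}(L/F)$.

**(Q3) Depth zero** ([ABPS]). The local correspondence for $\mathrm{GL}_N$ preserves depth. In particular, if $\mathrm{rec}(\pi)$ is trivial on wild inertia, then $\pi$ has a nonzero vector fixed by $1+\mathfrak p_vM_N(\mathcal O_v)$. (This group lies in the pro-unipotent radical of every standard parahoric subgroup.)

**(Q4) Base change** ([AC, Ch. 3, Theorems 4.2 and 5.1], [HT, Lemma VII.2.6]). Let $E/M$ be cyclic of prime degree. Let $X$ be the character group of $\mathrm{Gal}(E/M)$, viewed as a group of Hecke characters of $M$.

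* Every isobaric sum $\pi$ of unitary cuspidal representations over $M$ has a base change $\mathrm{BC}_{E/M}(\pi)$ of the same kind. Its parameters at all places are obtained by restriction.
* If $\Pi$ is unitary, cuspidal and $\mathrm{Gal}(E/M)$-invariant, then the cuspidal $\pi$ with base change $\Pi$ form a single free orbit under twisting by $X$.

**(Q5) Totally real fields, odd rank** ([BR, §2.2]). Let $F_0$ be totally real, let $N\ge3$ be odd, and let $\kappa$ be a pure weight for $F_0$ with $w=0$. Then $\mathrm{Coh}(\kappa)$ contains a self-dual representation that is Steinberg at some finite place. It is constructed there by Arthur's transfer [Ar] from $\mathrm{Sp}_{N-1}$.

## 3. Weights and Hecke characters

Let $H$ be the closed normal subgroup of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ generated by all products of two complex conjugations, and let $\mathbb Q^{\rm cm}$ be its fixed field. The number fields inside $\mathbb Q^{\rm cm}$ are exactly the totally real fields and the CM fields.

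Put $F_1=F\cap\mathbb Q^{\rm cm}$. This subfield does not depend on the embedding of $F$ in $\overline{\mathbb Q}$. It is CM if $F$ contains a CM field, and it equals $F_0$ otherwise.

The next lemma is known [DR, Proposition 3.3]. We include the short proof, which also applies to $N=1$.

**Lemma 5.** *If $\mu$ is strongly pure, there is a pure weight $\kappa$ for $F_1$, with the same $w$, such that $\mu^\tau=\kappa^{\tau|_{F_1}}$.*

*Proof.* All conjugates of $\mu$ have the same purity weight, since $Ndw=2\sum_{\tau,i}\mu^\tau_i$. Strong purity therefore says that
$$\mu_i^\tau+\mu_{N+1-i}^{c\tau}=w$$
for every complex conjugation $c\in\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$. Applying this twice gives $\mu^{cc'\tau}=\mu^\tau$ for any two complex conjugations $c,c'$. So $\mu$ is constant on the $H$-orbits in $\Sigma_F$. By Galois theory these orbits are the fibres of $\Sigma_F\to\Sigma_{F_1}$. This defines $\kappa$, whose purity follows from that of $\mu$. ∎

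Let $M$ be totally imaginary, and put $M_\infty=M\otimes\mathbb R$. A Hecke character $\chi$ of $M$ has *type* $(n_s)\in\mathbb Z^{\Sigma_M}$ if $\chi(x)=\prod_s s(x)^{n_s}$ for $x\in M_\infty^\times$. Equivalently, $\chi[s]=z^{n_s}\bar z^{n_{\bar s}}$ for all $s$.

The following is Weil's construction [We], with a conductor bound that is independent of the type.

**Lemma 6.** *Let $M$ be a CM field, and let $q$ be an odd prime such that $M$ contains no primitive $q$-th root of unity. Let $(n_s)$ be integers such that $n_s+n_{\bar s}=m$ is independent of $s$. There is a Hecke character of $M$ of type $(n_s)$ that is at most tamely ramified above $q$ and unramified at all other finite places.*

*Proof.* Put
$$U=\prod_{u\mid q}(1+\mathfrak p_u)\times\prod_{u\nmid q\infty}\mathcal O_u^\times.$$
Let $e\in M^\times\cap M_\infty^\times U$. Thus $e$ is a unit congruent to $1$ modulo every prime above $q$.

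All conjugates of the unit $e/\bar e$ have absolute value $1$, so it is a root of unity. It is congruent to $1$ modulo the primes above $q$, so its order is a power of $q$. By hypothesis it equals $1$. Hence $e$ lies in the maximal totally real subfield $M^+$.

The element $e-1$ is nilpotent in $\mathcal O_{M^+}/q$, so $\mathrm{Nm}_{M^+/\mathbb Q}(e)\equiv1\pmod q$. This norm is $\pm1$ and $q$ is odd, so it is $1$. Therefore
$$\prod_s s(e)^{n_s}=\mathrm{Nm}_{M^+/\mathbb Q}(e)^m=1.$$

It follows that $xzu\mapsto\prod_s s(z)^{n_s}$, for $x\in M^\times$, $z\in M_\infty^\times$ and $u\in U$, is a well-defined continuous character of $M^\times M_\infty^\times U$. This subgroup is open and of finite index in $\mathbb A_M^\times$. Any extension of the character to $\mathbb A_M^\times$ has the required properties. ∎

## 4. Proof of Theorem 2

Necessity is (Q1). Let $\mu$ be strongly pure, and take $\kappa$ from Lemma 5.

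**Step 1: the fields.** Let $k\subset\mathbb Q(\zeta_q)$ be the subfield of degree $N$ over $\mathbb Q$. It is CM if $(q-1)/N$ is odd, and totally real otherwise. The prime $q$ is totally ramified in $k$ and unramified in $F$, so $k$ and $F$ are linearly disjoint. Put
$$M=F_1k,\qquad L=Fk.$$
Both $M/F_1$ and $L/F$ are cyclic of degree $N$. For $\tau\in\Sigma_F$, restriction maps the embeddings of $L$ above $\tau$ bijectively onto the embeddings of $M$ above $\tau|_{F_1}$.

By admissibility at least one of $F_1$ and $k$ is CM. So $M$ is CM and $L$ is totally imaginary. The ramification index of $q$ in $M$ is $N<q-1$, so $\zeta_q\notin M$.

**Step 2: the character.** We choose a map $j:\Sigma_M\to\{1,\dots,N\}$ that is bijective on each fibre of $\Sigma_M\to\Sigma_{F_1}$ and satisfies
$$j(\bar s)=N+1-j(s).\tag{4}$$

* If $F_1$ is CM, complex conjugation exchanges the fibres in pairs. Choose any bijection on one fibre of each pair, and define $j$ on the other fibre by (4).
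* If $F_1$ is totally real, complex conjugation acts freely on each fibre. Label the $N/2$ conjugate pairs in a fibre by the pairs $\{i,N+1-i\}$.

Define integers
$$n_s=\kappa^{s|_{F_1}}_{j(s)}+N-j(s).\tag{5}$$
Purity of $\kappa$ and (4) give $n_s+n_{\bar s}=w+N-1$. By Lemma 6 there is a character $\chi_1$ of $M$ of type $(n_s)$, at most tamely ramified above $q$ and unramified elsewhere. Put
$$\chi=(\chi_1\circ\mathrm{Nm}_{L/M})\,|\cdot|_L^{-(N-1)/2}.\tag{6}$$
If $s\in\Sigma_L$ lies above $\tau\in\Sigma_F$ and $i=j(s|_M)$, then
$$\chi[s]=z^{a_i^\tau}\bar z^{\,w-a_i^\tau}.\tag{7}$$

**Step 3: cuspidality and weight.** As $s$ runs through the embeddings above $\tau$, the index $i$ in (7) takes each value once. These $N$ characters of $\mathbb C^\times$ are distinct, and $\mathrm{Gal}(L/F)$ permutes the embeddings simply transitively. Hence $\chi$ has $N$ distinct conjugates.

By (Q2), $\Pi=\mathrm{AI}(\chi)$ is cuspidal. By (2) and (7) it satisfies (3), so $\Pi\in\mathrm{Coh}(\mu)$. Note that this step uses only the archimedean components of $\chi$.

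**Step 4: the level.** At finite places not above $q$, both $L/F$ and $\chi$ are unramified, so $\Pi$ is unramified.

Let $v\mid q$. The extension $L/F$ is tame at $v$ because $q\nmid N$. The character $\chi$ is at most tamely ramified at every place above $v$, because norms preserve principal units. So $\mathrm{rec}(\Pi_v)$ is trivial on wild inertia.

By (Q3), $\Pi_f^{K(q)}\ne0$. Formula (1) now proves Theorem 2, and with it cases (1) and (2) of Theorem 1. ∎

## 5. Proof of Theorem 1(3)

By iterating (Q4), base change exists along every solvable Galois extension. Its local parameters are obtained by restriction. By strong multiplicity one it is independent of the tower, commutes with duals and Galois conjugation, and produces Galois-invariant representations. It composes central characters with the norm. It also respects isobaric sums, so if a base change is cuspidal then every intermediate base change is cuspidal.

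Let $N=2n+1$. Call a cuspidal representation $\pi$ of $\mathrm{GL}_N$ *normalised* if $\pi\cong\pi^\vee$ and $\omega_\pi=1$.

**Proposition 7.** *Let $E/M$ be a solvable Galois extension of number fields. Every normalised, $\mathrm{Gal}(E/M)$-invariant cuspidal representation $\Pi$ of $\mathrm{GL}_N(\mathbb A_E)$ is the base change of exactly one normalised cuspidal representation of $\mathrm{GL}_N(\mathbb A_M)$.*

*Proof.* First suppose that $E/M$ has prime degree. Let $X$ be as in (Q4), and choose a cuspidal $\pi$ with base change $\Pi$.

The dual $\pi^\vee$ also has base change $\Pi$, so $\pi^\vee\cong\pi\otimes\alpha$ for some $\alpha\in X$. The character $\beta=\omega_\pi$ is trivial on norms, so $\beta\in X$. Comparing central characters gives
$$\alpha^N\beta^2=1.$$
Since $X$ acts freely, a twist $\pi\otimes\xi$ with $\xi\in X$ is normalised exactly when
$$\xi^2=\alpha\quad\text{and}\quad\xi^N=\beta^{-1}.$$
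These equations force $\xi=\beta^{-1}\alpha^{-n}$. This character satisfies both, since $\xi^2=\alpha^{N-2n}=\alpha$ and then $\xi^N=\xi\alpha^n=\beta^{-1}$. So the proposition holds in prime degree.

In general we induct on $[E:M]$. Choose $M\subset M'\subset E$ with $M'/M$ cyclic of prime degree. By induction, $\Pi$ has a unique normalised descent $\pi'$ to $M'$. For $g\in\mathrm{Gal}(E/M)$, the conjugate ${}^g\pi'$ is a normalised descent of ${}^g\Pi\cong\Pi$. Uniqueness gives ${}^g\pi'\cong\pi'$. By the prime-degree case, $\pi'$ has a unique normalised descent $\pi$ to $M$.

Let $\tilde\pi$ be any normalised descent of $\Pi$ to $M$. Then $\mathrm{BC}_{M'/M}(\tilde\pi)$ is cuspidal and normalised, and its base change to $E$ is $\Pi$. So it equals $\pi'$, and hence $\tilde\pi\cong\pi$. ∎

*Proof of Theorem 1(3).* By cases (1) and (2), we may assume that $N$ is odd and $F_1=F_0$. Let $\mu$ be strongly pure, and take $\kappa$ from Lemma 5. The purity weight $w=2\kappa^\tau_{n+1}$ is even. Twisting by $|\det|^{w/2}$ adds $w/2$ to every entry of the weight, so we may assume $w=0$.

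Take $\pi_0\in\mathrm{Coh}(\kappa)$ from (Q5). Its central character $\omega$ satisfies $\omega^2=1$. Replace $\pi_0$ by $\pi_0\otimes\omega$. Since $N$ is odd, $\pi_0$ is now normalised. It still satisfies (3), and it is a twist of the Steinberg representation at some finite place $v_0$.

Let $E$ be the normal closure of $F/F_0$, and put $\Pi=\mathrm{BC}_{E/F_0}(\pi_0)$. At a place above $v_0$, the parameter of $\Pi$ has a monodromy operator of rank $N-1$, so it is indecomposable. Thus $\Pi$ is not a proper isobaric sum, and is therefore cuspidal. It is normalised and $\mathrm{Gal}(E/F_0)$-invariant.

Apply Proposition 7 to the solvable Galois extension $E/F$. We obtain a cuspidal $\pi$ over $F$ with $\mathrm{BC}_{E/F}(\pi)=\Pi$. If $s\in\Sigma_E$ extends $\tau\in\Sigma_F$, then
$$\pi[\tau]\cong\Pi[s]\cong\pi_0[\tau|_{F_0}].$$
Hence $\pi$ satisfies (3) for $\mu$, and $\pi\in\mathrm{Coh}(\mu)$. ∎

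## 6. Proof of Theorem 3

Keep $L$ and $\chi$ from §4. Let $C_F(t)$ and $C_L(t)$ be the ray class groups of $F$ and $L$ of modulus $p^t$. All implied constants below depend only on $F,N,p,q$.

**Many representations.** For each character $\xi$ of $C_L(t)$, the product $\chi\xi$ has the same archimedean components as $\chi$. By Step 3 of §4,
$$\Pi_\xi=\mathrm{AI}(\chi\xi)\in\mathrm{Coh}(\mu).$$
These representations are pairwise distinct. Indeed, if $\Pi_\xi\cong\Pi_{\xi'}$, then $\chi\xi'=(\chi\xi)^g$ for some $g\in\mathrm{Gal}(L/F)$, and (7) forces $g=1$.

**Many fixed vectors.** At places not above $p$, Step 4 of §4 applies to $\Pi_\xi$.

The prime $p$ splits completely in $k$, so every $v\mid p$ splits completely in $L$. Hence $\mathrm{rec}(\Pi_{\xi,v})$ is a sum of $N$ characters of $F_v^\times$. Each is trivial on $1+p^t\mathcal O_v$ and has absolute value $|\cdot|_v^{w/2}$. Therefore $\Pi_{\xi,v}$ is the full, irreducible principal series induced from them.

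By the Iwasawa decomposition, its space of vectors of principal level $p^t$ has dimension
$$\bigl|B(\mathcal O_v/p^t)\backslash\mathrm{GL}_N(\mathcal O_v/p^t)\bigr|\ \ge\ |\mathcal O_v/p^t|^{N(N-1)/2},$$
where $B$ is the upper triangular subgroup. Multiplying over $v\mid p$ and using (1), we get
$$\dim H^\bullet_{\rm cusp}(S_{K(qp^t)},\mathcal M_\mu^\vee)\ \ge\ |C_L(t)|\,p^{tdN(N-1)/2}.\tag{8}$$

**Counting components.** By strong approximation, the determinant identifies $\pi_0(S_{K(qp^t)})$ with the narrow ray class group of $F$ of modulus $qp^t$. Its order is $\ll|C_F(t)|$.

For $D\in\{F,L\}$, let $u_D(t)$ be the order of the image of $\mathcal O_D^\times$ in $(\mathcal O_D/p^t)^\times$. The ray class number formula gives
$$|C_D(t)|\asymp p^{t[D:\mathbb Q]}/u_D(t).$$
The group $\mathcal O_L^\times/\mathcal O_F^\times$ is finitely generated of rank $b=Nd/2-r_1-r_2$. The exponent of $(\mathcal O_L/p^t)^\times$ divides $|(\mathcal O_L/p)^\times|\,p^{t-1}$. Hence $u_L(t)\ll p^{tb}u_F(t)$, and so
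$$\frac{|C_L(t)|}{|C_F(t)|}\gg p^{t(Nd-d-b)}=p^{t(Nd/2-r_2)}.$$

Together with (8), this proves the first inequality of Theorem 3. The second follows from
$$dN^2/2-r_2=\tfrac12\bigl(d(N^2-1)+r_1\bigr),\qquad |\mathrm{SL}_N(\mathcal O_F/p^t)|\le p^{td(N^2-1)}.\qquad∎$$

## 7. Proof of Theorem 4

**Lemma 8.** *Let $M/M'$ be a quadratic extension of number fields. A Hecke character $\delta$ of $M'$ that is trivial on $(M'_\infty)^\times$ extends to a Hecke character of $M$ that is trivial on $M_\infty^\times$.*

*Proof.* Let $\gamma$ generate $\mathrm{Gal}(M/M')$. Choose a $\gamma$-stable compact open subgroup $U\subset\mathbb A_{M,f}^\times$ so small that $\delta$ is trivial on $U\cap\mathbb A_{M',f}^\times$ and the group
$$\mathcal E=M^\times\cap M_\infty^\times U$$
is torsion-free. By Chevalley's theorem [Ch], every finite-index subgroup of $\mathcal O_M^\times$ contains a congruence subgroup. So there is a $\gamma$-stable open subgroup $U'\subset U$ with $M^\times\cap M_\infty^\times U'\subset\mathcal E^2$.

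Suppose that $y\in\mathbb A_{M'}^\times$ has the form $y=xzu$, with $x\in M^\times$, $z\in M_\infty^\times$ and $u\in U'$. Since $\gamma y=y$, we have $x/\gamma x\in M^\times\cap M_\infty^\times U'$. Thus $x/\gamma x=e^2$ for some $e\in\mathcal E$.

It follows that $(e\cdot\gamma e)^2=1$. As $\mathcal E$ is torsion-free, $\gamma e=e^{-1}$. Hence $x'=x/e$ lies in $M'$. The idèle $y/x'=ezu$ lies in $M_\infty^\times U$ and is $\gamma$-invariant, so $\delta(y)=\delta(y/x')=1$.

Thus $\delta$ factors through the image of $\mathbb A_{M'}^\times$ in the finite abelian group $\mathbb A_M^\times/M^\times M_\infty^\times U'$. Extend it to that group. ∎

**Necessity.** Let $\Pi\in\mathrm{Coh}(\mu)$ be of symplectic type. Then $\mu$ is strongly pure by (Q1). The isomorphism $\Pi\cong\Pi^\vee\otimes\eta$ and (3) show that the set $\{a_i^\tau\}_i$ is stable under $a\mapsto w_\tau-a$ for some $w_\tau$. The $a_i^\tau$ are strictly decreasing, so
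$$\mu_i^\tau+\mu_{N+1-i}^\tau=a_i^\tau+a_{N+1-i}^\tau=w_\tau\qquad\text{for all }i.$$

**Sufficiency.** Choose an admissible $q$ and use the notation of §4. Let $\gamma$ be the element of order two in $\mathrm{Gal}(L/F)=\mathrm{Gal}(M/F_1)$. Put $M'=M^\gamma$ and $L'=L^\gamma$.

We can choose the labelling $j$ so that also
$$j(s\gamma)=N+1-j(s).$$
If $F_1$ is totally real, then $\gamma$ is complex conjugation on $M$, and this is (4). If $F_1$ is CM, impose the condition on one fibre of each conjugate pair. It then holds on the other fibre by (4).

Put $m=w+N-1$. For $\tau\in\Sigma_{F_1}$ put $m_\tau=\kappa_i^\tau+\kappa_{N+1-i}^\tau+N-1$, which is independent of $i$ by hypothesis. The integers (5) satisfy
$$n_s+n_{s\gamma}=m_{s|_{F_1}},\qquad m_\tau+m_{\bar\tau}=2m.\tag{9}$$

Choose a Hecke character $\eta_1$ of $F_1$ as follows.

* If $F_1$ is CM, take $\eta_1$ of type $(m_\tau)$. It exists by Lemma 6.
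* If $F_1$ is totally real, then every $m_\tau$ equals $m$. Take $\eta_1=(|\cdot|^m\nu^{m+1})\circ\mathrm{Nm}_{F_1/\mathbb Q}$, where $\nu$ is the Hecke character of an odd Dirichlet character. Each archimedean component of $\eta_1$ is $x\mapsto x^m\,\mathrm{sgn}(x)$.

Let $\varepsilon$ be the quadratic character of $M/M'$, and put
$$\theta=\varepsilon\cdot(\eta_1\circ\mathrm{Nm}_{M'/F_1}).$$
The archimedean components of $\varepsilon$ are trivial in the first case, and are sign characters in the second. In both cases (9) shows that $\theta$ and $\chi_1$ agree on $(M'_\infty)^\times$. By Lemma 8 we may multiply $\chi_1$ by a character trivial at infinity so that
$$\chi_1|_{\mathbb A_{M'}^\times}=\theta.$$
The formula for the determinant of an induced representation now gives
$$\det\mathrm{Ind}_{W_M}^{W_{M'}}\chi_1=\varepsilon\theta=\eta_1\circ\mathrm{Nm}_{M'/F_1}.\tag{10}$$

Define $\chi$ by (6). By Step 3 of §4, $\Pi=\mathrm{AI}(\chi)$ lies in $\mathrm{Coh}(\mu)$. Put
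$$\eta=(\eta_1\circ\mathrm{Nm}_{F/F_1})\,|\cdot|_F^{1-N},\qquad r=\mathrm{Ind}_{W_L}^{W_{L'}}\chi,\qquad R=\mathrm{Ind}_{W_{L'}}^{W_F}r.$$
Restricting (10) to $W_{L'}$ and twisting gives $\det r=\eta|_{W_{L'}}$. So $r$, and hence $R$, preserves a nondegenerate alternating form with multiplier $\eta$. In particular $\omega_\Pi=\det R=\eta^{N/2}$. Since $|\chi|=|\cdot|_L^{w/2}$, it follows that $|\eta|=|\cdot|_F^w$.

The representation $R=\mathrm{Ind}_{W_L}^{W_F}\chi$ has a monomial basis $(e_g)$ indexed by $\mathrm{Gal}(L/F)$. Grouping the lines spanned by the $e_g\wedge e_h$ into $W_F$-orbits gives
$$\wedge^2R\cong\mathrm{Ind}_{W_{L'}}^{W_F}(\det r)\ \oplus\bigoplus_{\{g,g^{-1}\},\ g^2\ne1}\mathrm{Ind}_{W_L}^{W_F}(\chi\chi^g).$$
Therefore
$$L^S(s,\Pi,\wedge^2\otimes\eta^{-1})=\zeta^S_{L'}(s)\prod_{\{g,g^{-1}\},\ g^2\ne1}L^S\bigl(s,\chi\chi^g\,(\eta\circ\mathrm{Nm}_{L/F})^{-1}\bigr).$$
The Hecke characters in the product are unitary, so their partial $L$-functions have no zero at $s=1$. The zeta function has a pole there. Hence $\Pi$ is of symplectic type. ∎

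## 8. The limit of the construction

The hypothesis "$N$ is even or $F$ contains a CM field" is exactly the range in which Weil group representations can supply cuspidal cohomology. In particular, non-Galois induction of characters would give no further cases.

**Proposition 9.** *Let $\mu$ be strongly pure. There is an irreducible continuous representation $R:W_F\to\mathrm{GL}_N(\mathbb C)$ whose restrictions $R[\tau]$ are given by (3) if and only if $N$ is even or $F$ contains a CM field.*

*Proof.* In those two cases, take $R=\mathrm{Ind}_{W_L}^{W_F}\chi$ from §4.

Conversely, suppose that $R$ exists, that $N$ is odd, and that $F_1$ is totally real. An irreducible representation of $W_F$ has the form $\mathrm{Ind}_{W_L}^{W_F}(\chi\otimes r)$, where $L/F$ is finite, $\chi$ is a character and $r$ has finite image [Ta, §2.2]. The representation $r$ is trivial on the connected group $\mathbb C^\times$, and the characters in (3) are distinct. So $\dim r=1$. We may therefore write $R=\mathrm{Ind}_{W_L}^{W_F}\chi$ with $[L:F]=N$.

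Since $N$ is odd, (2) and (3) give $\chi[s]=z^{n_s}\bar z^{\,w-n_s}$ with $n_s\in\mathbb Z$. Thus $\chi$ is an algebraic Hecke character, and $(n_s)$ is a strongly pure weight for $\mathrm{GL}_1/L$ [We]. By Lemma 5, $n_s$ depends only on the restriction of $s$ to $L_1=L\cap\mathbb Q^{\rm cm}$.

The $N$ embeddings above a given $\tau$ have distinct $n_s$, so they have distinct restrictions to $L_1$. Hence $L=FL_1$. The extension $\mathbb Q^{\rm cm}/F_1$ is Galois and $F\cap\mathbb Q^{\rm cm}=F_1$, so
$$N=[FL_1:F]=[L_1:F_1].$$
If $L_1$ were totally real, every $n_s$ would equal $w/2$, which is impossible as $N>1$. So $L_1$ is CM, and its degree over the totally real field $F_1$ is even. This contradicts the assumption that $N$ is odd. ∎
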